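\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Order 3 automorphisms of K3 surfaces and ternary codes]
{Non-symplectic automorphisms of order 3\\ on K3 surfaces and ternary codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Artebani--Sarti classification of non-symplectic
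automorphisms of order $3$ on K3 surfaces. The action on cohomology is
described by a totally isotropic subspace of a quadratic space over $\F_3$,
whose dimension is the total genus of the fixed curves. Witt's theorem then
shows that each of the $24$ families is irreducible, and deleting a coordinate
shows which families lie in the closure of which. In particular the moduli
space has three irreducible components.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a complex projective K3 surface with a non-zero holomorphic two-form
$\omega_X$. An automorphism of $X$ which does not fix $\omega_X$ is said to be
\emph{non-symplectic}. Those of order two were classified by Nikulin \cite{N2},
and those of order three by Artebani and Sarti \cite{AS} and by Taki \cite{T}.
All prime orders are treated in \cite{AST}. In this paper a \emph{pair}
$(X,\sigma)$ consists of $X$ and an automorphism $\sigma$ such that
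\[
\sigma^3=\id,\qquad \sigma^*\omega_X=\zeta\omega_X,\qquad \zeta=e^{2\pi i/3}.
\]
Its \emph{type} is $(n,k)$ if the fixed locus consists of $n$ isolated points
and $k$ curves.

The main result of \cite{AS} has three parts, and we prove all of them. First,
the fixed locus is non-empty, the type is one of the $24$ in
Table~\ref{types}, and if $k>0$ then one fixed curve has genus $3+k-n$ and the
others are rational (Theorem~\ref{fix} and Corollary~\ref{list}). Second, each
of these types occurs, and it determines the action of $\sigma$ on $H^2(X,\Z)$
up to conjugacy, with the lattices of Table~\ref{lattices}
(Theorem~\ref{class}). Third, the pairs of type $(n,k)$ have an irreducible
moduli space $\M_{n,k}$, which is open in a ball quotient of dimension $9-n$,
and the irreducible components of the whole moduli space are the closures of
$\M_{0,1}$, $\M_{0,2}$ and $\M_{3,0}$ (Theorems~\ref{ball} and~\ref{three}).

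In \cite{AS} irreducibility, and with it the uniqueness of the action, is
proved by finding equations for the general pair of each type. This involves
elliptic fibrations, complete intersections in $\PP^4$, quartics and double
planes. The components are found by degenerating these models and by an
argument with the Coxeter--Todd lattice. Brandhorst and Cattaneo \cite{BC}
later classified isometries of odd prime order of unimodular lattices. Their
work gives the uniqueness without equations, through the theory of genera of
hermitian lattices.

The proof below uses neither projective models nor hermitian genera. Let $T$ be
the orthogonal complement of the invariant lattice, a $\Z[\zeta]$-module of rank
$m$. Its reduction modulo $\sqrt{-3}$ carries an alternating form. A maximal
isotropic subspace of this form lifts to a unimodular hermitian sublattice of
$T$, and this sublattice can be diagonalized. So $T$ is given by a ternary
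code, that is, by a subspace of $\F_3^m$, which is totally isotropic for
$x_1^2-x_2^2-\dots-x_m^2$. Witt's theorem says that only the dimension of the
code matters (Proposition~\ref{code}). The same description gives all the
closure relations among the $\M_{n,k}$ at once (Proposition~\ref{closure}).

These two propositions are the contribution of this paper. The other steps are
known, and we include their short proofs. Building lattices from ternary codes
is classical \cite[Ch.~7]{CS}, and Lemma~\ref{diag} can be found in \cite{Al}.
The idea of lifting reflections in Lemma~\ref{lift}, and part b) of that lemma,
appear in the work of Ma, Ohashi and Taki \cite[\S2.1]{MOT}. The Lefschetz
formulas are applied as in \cite{AS}. The genus is computed by equivariant
cohomology in place of Smith sequences, following Edmonds \cite{E} and
Boissi\`ere, Nieper-Wi{\ss}kirchen and Sarti \cite{BNS}. The passage from
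lattices to surfaces is the usual one, see \cite[\S11]{DK}.

Section 1 describes $T$ by a code. Section 2 computes the fixed locus from the
invariants of $T$ and lists the types. Section 3 shows that each type comes
from exactly one conjugacy class of isometries and is realized by a K3 surface.
Section 4 deals with the moduli spaces and their closures.

\section{Isometries and lattices}

All lattices are even and non-degenerate. We write $U$ for the hyperbolic plane,
$A_2,E_6,E_8$ for the negative definite root lattices, $S(c)$ for $S$ with its
form multiplied by $c$, and $L=U^3\oplus E_8^2$ for the K3 lattice. A
\emph{root} is a vector of square $-2$.

A lattice $S$ is \emph{$3$-elementary} if $A_S=S^*/S\cong\F_3^a$ for some
$a=a(S)$. In this case
\[
q(v)=\tfrac32(v,v)
\]
is an integer for all $v\in S^*$, and $q$ modulo $3$ is a non-degenerate
quadratic form on $A_S$. We use the following general facts about such
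lattices.

\begin{enumerate}[(L1)]
\item The even overlattices of $S$ correspond to the totally isotropic
subspaces $W\subset A_S$, and have discriminant group $W^\perp/W$. The even
unimodular overlattices of $S_1\oplus S_2$ in which both summands are primitive
correspond to the anti-isometries $A_{S_1}\to A_{S_2}$. Isometries of the
summands extend to such overlattices if and only if they are compatible with
the anti-isometries \cite[\S\S1.4--1.6]{N1}.
\item If $S$ has signature $(s_+,s_-)$, then
$\sum_{v\in A_S}\zeta^{q(v)}=3^{a/2}e^{2\pi i(s_+-s_-)/8}$ (Milgram's formula,
\cite[App.~4]{MH}). For $a>0$ there are two classes of non-degenerate quadratic
forms on $\F_3^a$, and their sums have opposite signs. So $(A_S,q)$ is
determined by $a$ and $s_+-s_-$ modulo $8$. For $a=0$ the formula gives
$s_+\equiv s_-\pmod 8$.
\item If $S$ is indefinite, it is determined up to isometry by its signature
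and by $a$ (see \cite[\S1]{RS} and \cite[Ch.~15]{CS}).
\end{enumerate}

\begin{defin}
An isometry $\rho$ of $L$ of order $3$ is \emph{admissible} if its fixed
lattice $N$ has signature $(1,\rank N-1)$. We put $T=N^\perp$.
\end{defin}

For a pair $(X,\sigma)$ the isometry $\sigma^*$ of $H^2(X,\Z)\cong L$ is
admissible. Indeed $N$ contains an ample class, the sum of an orbit of ample
classes, while the real and imaginary parts of $\omega_X$ span a positive plane
in $T\otimes\R$.

Let $\E=\Z[\zeta]$ and $\theta=\zeta(1-\zeta)=\sqrt{-3}$, so that
$\E/\theta\E=\F_3$. If $\rho$ is admissible, then $\rho^2+\rho+1=0$ on $T$.
Letting $\zeta$ act as $\rho$ makes $T$ a free $\E$-module, of rank $m$ say.
The signatures of $N$ and $T$ are $(1,21-2m)$ and $(2,2m-2)$, so
$1\le m\le10$. The rule
\[
\Tr\bigl(\lambda h(x,y)\bigr)=(\lambda x,y),\qquad \lambda\in\Q(\zeta),
\]
where $\Tr\lambda=\lambda+\bar\lambda$, defines a hermitian form $h$ on
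$T\otimes\Q$. It has signature $(1,m-1)$, and $h(x,x)=(x,x)/2$. The dual of
$\E$ for the trace is $\theta^{-1}\E$, so every $\E$-submodule $M$ of finite
index in $T$ satisfies
\begin{equation}\label{dual}
\theta M^*=\{x\in T\otimes\Q:\ h(x,M)\subset\E\}.
\end{equation}
In particular $\theta h$ takes values in $\E$ on $T$, and we can define
\[
b(x,y)=\theta h(x,y)\bmod\theta\ \in\F_3,\qquad x,y\in T.
\]
This is a bilinear form on $T/\theta T$, and it is alternating because
$h(x,x)\in\Z$. We denote its rank by $2g$ and call $(m,g)$ the
\emph{invariants} of $\rho$.

\begin{lemma}\label{alt}
We have $(1-\rho)L=\theta T^*\subset T$, and $b$ induces a non-degenerate form
on $T/\theta T^*\cong\F_3^{2g}$. The lattices $N$ and $T$ are $3$-elementary
with $a=m-2g$.
\end{lemma}

\begin{proof}
The orthogonal projection $L\to T^*$ is onto, since $L$ is unimodular and $T$
is primitive. As $1-\rho$ kills $N$, we get
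$(1-\rho)L=(1-\zeta)T^*=\theta T^*$. This lies in $L\cap(T\otimes\Q)=T$, and by
\eqref{dual} it is the kernel of $b$ on $T$. It follows that $3T^*\subset T$
and that $[T^*:T]=[T^*:\theta T^*]/3^{2g}=3^{m-2g}$. Finally $A_N\cong A_T$.
\end{proof}

Let $I_m$ be the module $\E^m$, with basis $e_1,\dots,e_m$ and hermitian form
\[
h(x,x)=|x_1|^2-|x_2|^2-\dots-|x_m|^2 .
\]
With the form $\Tr h$ it is the lattice $A_2(-1)\oplus A_2^{m-1}$. Its dual is
$\theta^{-1}I_m$, and the map $\theta^{-1}x\mapsto x\bmod\theta$ identifies
$(A_{I_m},q)$ with the quadratic space
\[
V_m=(\F_3^m,\ x_1^2-x_2^2-\dots-x_m^2).
\]
By a \emph{code} we mean a totally isotropic subspace $W\subset V_m$. It
defines the overlattice
\[
T_W=\{\theta^{-1}x:\ x\in I_m,\ x\bmod\theta\in W\},
\]
which is $3$-elementary with $a=m-2\dim W$. Multiplication by $\zeta$ is
trivial on $V_m$, so it preserves $T_W$ and is trivial on
$A_{T_W}=W^\perp/W$.

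\begin{lemma}\label{diag}
A free $\E$-module $M$ with a unimodular $\E$-valued hermitian form of
signature $(1,m-1)$ is isometric to $I_m$.
\end{lemma}

\begin{proof}
This is clear for $m=1$. For $m\ge2$ there is a primitive $e\in M$ with
$h(e,e)=0$. Indeed, if $m=2$ the determinant is $-1$, so over $\Q(\zeta)$ the
form is $p|x|^2-|y|^2/p$ for some $p\in\Q$, and it vanishes at $(1,p)$. If
$m\ge3$ we use Meyer's theorem: an indefinite rational quadratic form in at
least five variables represents zero \cite[Ch.~IV]{S}.

Choose $f\in M$ with $h(e,f)=1$. Then
$h(f+\lambda e,f+\lambda e)=h(f,f)+\Tr\lambda$, and $\Tr\E=\Z$. So $M$ contains
a vector $u$ with $h(u,u)=-1$. Now $M=u^\perp\oplus\E u$, and we apply
induction to $u^\perp$.
\end{proof}

\begin{lemma}\label{lift}
\begin{enumerate}[a)]
\item If a $3$-elementary lattice $S$ has the form $U\oplus D$ or
$U(3)\oplus D$, then every isometry of $A_S$ is induced by an isometry of $S$.
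\item Every isometry of $V_m$ is induced by an $\E$-linear isometry of $I_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Orthogonal groups over $\F_3$ are generated by reflections, so it is enough to
lift these.

a) Take a class in $A_S$ on which $q$ has the value $\varepsilon=\pm1$. We claim
that it has a representative $v\in S^*$ with $q(v)=\varepsilon$ in $\Z$. Then
the reflection $z\mapsto z-3\varepsilon(z,v)v$ preserves $S$ and is the
required lift.

Let $e,f$ be the standard basis of $U$ or $U(3)$. For $U$, the class has a
representative $d\in D^*$, and $q(e+yf+d)=3y+q(d)$ equals $\varepsilon$ for a
suitable $y\in\Z$. For $U(3)$, write
\[
v=\tfrac13(xe+yf)+d,\qquad d\in D^*,\qquad q(v)=xy+q(d).
\]
Without changing the class we may add multiples of $3$ to $x$ and $y$, and
replace $d$ by $4d$ or $7d$. If $3\nmid x$, take $x=\pm1$ and solve for $y$. If
$3\mid x$, take $x=3$. Then $q(d)$, $q(4d)$, $q(7d)$ run through the three
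residues modulo $9$ which reduce to $\varepsilon$ modulo $3$. So we can arrange
that $3y+q(d)\equiv\varepsilon\pmod9$, and adding a multiple of $3$ to $y$
gives equality.

b) For $m=1$ the isometries are $\pm1$. For $m\ge2$ the vectors $e_1+e_2$ and
$-\zeta e_1$ span over $\Z$ a copy of $U$, which splits off $I_m$. By the
claim, a non-isotropic class in $V_m$ has a representative $v\in I_m^*$ with
$q(v)=\varepsilon=\pm1$. Then $r=\theta v$ lies in $I_m$ and
$h(r,r)=\varepsilon$. The required lift is
$z\mapsto z-2\varepsilon h(z,r)r$.
\end{proof}

\begin{pro}\label{code}
Let $\rho$ be admissible with invariants $(m,g)$. Then $V_m$ contains codes of
dimension $g$, and for every such code $W$ there is an $\E$-linear isometry
$T\cong T_W$.
\end{pro}

\begin{proof}
Let $M\subset T$ be the preimage of a Lagrangian subspace of
$(T/\theta T^*,b)$. It is an $\E$-submodule of index $3^g$. Dualizing
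$\theta T^*\subset M$ gives $\theta M^*\subset T$, so by \eqref{dual}
\[
\theta M^*=\{x\in T:\ b(x,M)=0\}=M.
\]
This says that $h$ is $\E$-valued and unimodular on $M$. By Lemma~\ref{diag} we
have $M\cong I_m$, and by (L1) we have $T\cong T_{W_0}$ for a code $W_0$ of
dimension $g$. If $W$ is another code of this dimension, Witt's theorem gives
an isometry of $V_m$ taking $W_0$ to $W$. Its lift from Lemma~\ref{lift}\,b)
takes $T_{W_0}$ to $T_W$.
\end{proof}

\section{The fixed locus}

Let $(X,\sigma)$ be a pair. Near a fixed point $\sigma$ is linear in suitable
coordinates, with determinant $\zeta$. Its eigenvalues are therefore
$(\zeta^2,\zeta^2)$ or $(1,\zeta)$. So the fixed locus $X^\sigma$ is a disjoint
union of $n$ points and $k$ smooth curves, and $\sigma$ acts by $\zeta$ on the
normal bundle of each curve.

\begin{theorem}\label{fix}
Let $(m,g)$ be the invariants of $\sigma^*$. Then $X^\sigma\neq\emptyset$ and
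\[
n=10-m,\qquad k=g+7-m.
\]
At most one fixed curve has positive genus, and the sum of the genera of the
fixed curves is $g=3+k-n$.
\end{theorem}

\begin{proof}
Let $s$ be the sum of the genera. The trace of $\sigma^*$ on $H^2(X,\Z)$ is
$(22-2m)-m$. The topological and the holomorphic Lefschetz formulas
\cite[Theorem~4.6]{AtS}, with $C^2=2g(C)-2$ for each fixed curve $C$, read
\[
24-3m=n+2(k-s),\qquad
1+\zeta^2=\frac{n}{(1-\zeta^2)^2}+\frac{(1+\zeta)(k-s)}{(1-\zeta)^2}.
\]
The second equation simplifies to $n-(k-s)=3$. Hence $X^\sigma$ is not empty,
$n=10-m$ and $k=s+7-m$.

To show that $s=g$, we compute $H^5_G(X,\Z)$ in two ways, where
$G=\langle\sigma\rangle$. Recall that $H^p(G,\Z)$ is $0$ for odd $p$ and $\F_3$
for even $p>0$. The action is free outside $X^\sigma$, so
$H^i_G(X,X^\sigma;\Z)=H^i(X/G,X^\sigma;\Z)=0$ for $i>4$. By the K\"unneth
formula,
\[
H^5_G(X,\Z)\cong H^5(BG\times X^\sigma,\Z)
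\cong H^4(G,\Z)\otimes H^1(X^\sigma,\Z)\cong\F_3^{2s}.
\]
Next consider the spectral sequence
$E_2^{p,q}=H^p(G,H^q(X,\Z))\Rightarrow H^{p+q}_G(X,\Z)$. The only term of total
degree $5$ which can be non-zero is $E_2^{3,2}$. The only differentials which
can affect it are $E_3^{0,4}\to E_3^{3,2}$ and $E_3^{3,2}\to E_3^{6,0}$. The
first vanishes because the equivariant class of a fixed point restricts to a
generator of $H^4(X,\Z)$. The second vanishes because restriction to a fixed
point splits the map $H^*(G,\Z)\to H^*_G(X,\Z)$. With $\rho=\sigma^*$,
Lemma~\ref{alt} now gives
\[
H^5_G(X,\Z)\cong H^3(G,L)\cong\ker(1+\rho+\rho^2)/(1-\rho)L
=T/\theta T^*\cong\F_3^{2g}.
\]

Finally, suppose that two fixed curves have positive genus. They are disjoint
and have non-negative squares, so both squares are zero by the Hodge index
theorem. The curves are then two smooth fibres of one elliptic fibration
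$X\to\PP^1$, which is preserved by $\sigma$. The induced automorphism of $\PP^1$
has derivative $\zeta$ at two distinct fixed points. This is impossible, since
these two derivatives are inverse to each other.
\end{proof}

Thus the type and the invariants determine each other:
\[
m=10-n,\qquad g=3+k-n,\qquad a=n+4-2k.
\]
We use these formulas to define the type of any admissible isometry.

\begin{cor}\label{list}
The type of an admissible isometry, and hence of a pair, is one of the $24$
types in Table~\ref{types}.
\end{cor}

\begin{proof}
We have $1\le m\le 10$, $a\equiv m\pmod2$ and $0\le a\le\min(m,22-2m)$. If
$a=0$ then $N$ is even and unimodular. If $a=22-2m$ then $N(1/3)$ is even and
unimodular. In both cases $8$ divides $20-2m$ by (L2), so $m\equiv2\pmod4$. The
table lists the solutions of these conditions.
\end{proof}

\begin{table}[ht]
\small
\begin{tabular}{c|c|c|c|c|c|c|c|c|c|c}
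$n$&0&1&2&3&4&5&6&7&8&9\\ \hline
$k$&1,2&1,2&1,2&0,1,2,3&1,2,3,4&2,3,4&3,4&4,5&5,6&6\\ \hline
$g$&4,5&3,4&2,3&0,1,2,3&0,1,2,3&0,1,2&0,1&0,1&0,1&0\\ \hline
$m$&10&9&8&7&6&5&4&3&2&1\\ \hline
$a$&2,0&3,1&4,2&7,5,3,1&6,4,2,0&5,3,1&4,2&3,1&2,0&1
\end{tabular}
\medskip
\caption{The types and their invariants}\label{types}
\end{table}

\section{Existence and uniqueness}

For each type in Table~\ref{types}, define $N(n,k)$ and $T(n,k)$ by
Table~\ref{lattices}. The lattices $U$, $E_8$, $A_2$, $E_6$, $U(3)$, $E_6^*(3)$
are $3$-elementary with $a=0,0,1,1,2,5$ respectively. Adding up, we see that
$N(n,k)$ and $T(n,k)$ are $3$-elementary with $a=n+4-2k=m-2g$, and that their
signatures are $(1,21-2m)$ and $(2,2m-2)$. By (L3) they are isometric to the
lattices of the same name in \cite{AS}.

\begin{table}[ht]
\begin{tabular}[t]{c|l}
$k$&$N(n,k)$\\ \hline
0&$U(3)\oplus E_6^*(3)$\\
1&$U(3)\oplus A_2^{n}$\\
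2&$U\oplus A_2^{n}$\\
3&$U\oplus E_6\oplus A_2^{n-3}$\\
4&$U\oplus E_8\oplus A_2^{n-4}$\\
5&$U\oplus E_8\oplus E_6\oplus A_2^{n-7}$\\
6&$U\oplus E_8^2\oplus A_2^{n-8}$
\end{tabular}
\qquad
\begin{tabular}[t]{c|l}
$g$&$T(n,k)$\\ \hline
0&$A_2(-1)\oplus A_2^{m-1}$\\
1&$U^2\oplus A_2^{m-2}$\\
2&$U^2\oplus E_6\oplus A_2^{m-5}$\\
3&$U^2\oplus E_8\oplus A_2^{m-6}$\\
4&$U^2\oplus E_8\oplus E_6\oplus A_2^{m-9}$\\
5&$U^2\oplus E_8^2$
\end{tabular}
\medskip
\caption{The fixed lattice and its complement}\label{lattices}
\end{table}

\begin{pro}\label{conj}
For each type $(n,k)$ in Table~\ref{types} there is an admissible isometry
$\rho$ of that type, and it is unique up to conjugacy in $O(L)$. It has
$N\cong N(n,k)$ and $T\cong T(n,k)$. Every $\E$-linear isometry of $T$ extends
to an isometry of $L$ commuting with $\rho$.
\end{pro}

\begin{proof}
The space $V_m$ contains a code $W$ of dimension $g$. If $2g<m$ this holds for
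any quadratic space of dimension $m$ over $\F_3$. If $2g=m$, then
$m\equiv2\pmod 4$, so $V_m$ has determinant $(-1)^{m-1}=(-1)^{m/2}$ and is a
sum of hyperbolic planes. The lattices $N(n,k)$ and $T_W(-1)$ have the same
$a$, and their values of $s_+-s_-$ are $2m-20$ and $2m-4$. By (L2) their
discriminant forms are isometric. By (L1), $N(n,k)$ and $T_W$ glue to an even
unimodular lattice of signature $(3,19)$, that is, to $L$. The isometry
$\id\oplus\zeta$ is trivial on the discriminant groups, so it extends to $L$.
The extension is admissible of type $(n,k)$.

Now let $\rho$ and $\rho'$ be admissible of type $(n,k)$. By Lemma~\ref{alt}
and (L3) we have $N\cong N'\cong N(n,k)$ and $T\cong T(n,k)$. By
Proposition~\ref{code} there is an $\E$-linear isometry $\gamma\colon T\to T'$.
Through the gluing maps, any such $\gamma$ induces an isometry
$A_N\to A_{N'}$. Since $N(n,k)$ has a summand $U$ or $U(3)$,
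Lemma~\ref{lift}\,a) lifts it to an isometry $N\to N'$. By (L1) this isometry
and $\gamma$ extend to an isometry of $L$, which conjugates $\rho$ to $\rho'$.
The case $\rho'=\rho$ gives the last assertion.
\end{proof}

Let $N_X$ and $T_X$ be the Picard and transcendental lattices of $X$. A
\emph{marking} is an isometry $H^2(X,\Z)\cong L$, and the \emph{period} of a
marked surface is the point $[\omega_X]\in\PP(L\otimes\C)$. We need three
standard results \cite[Ch.~7, 8]{H}.

\begin{enumerate}[(K1)]
\item Every $[\omega]\in\PP(L\otimes\C)$ with $(\omega,\omega)=0$ and
$(\omega,\bar\omega)>0$ is the period of a marked K3 surface. The surface is
projective if $N_X$ contains a class of positive square.
\item Let $X$ be projective. The hyperplanes orthogonal to the roots of $N_X$
divide $\{x\in N_X\otimes\R:(x,x)>0\}$ into chambers, one of which is the ample
cone. The group generated by $-1$ and the reflections in these roots acts
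simply transitively on the chambers.
\item A Hodge isometry between the second cohomology lattices of two K3
surfaces which maps one ample cone to the other is induced by a unique
isomorphism.
\end{enumerate}

For $\rho$ admissible put
\[
B_\rho=\{[\omega]\in\PP(L\otimes\C):\ \rho\omega=\zeta\omega,\
(\omega,\bar\omega)>0\}.
\]
The space $T\otimes\C$ is the sum of the $\zeta$-eigenspace of $\rho$ and its
conjugate. The form $(\omega,\bar\omega)$ has signature $(1,m-1)$ on each, so
$B_\rho$ is a complex ball of dimension $m-1$, and no non-zero vector of $T$ is
orthogonal to all of $B_\rho$. Let $B_\rho^\circ$ be the complement in $B_\rho$
of the hyperplanes $\delta^\perp$, where $\delta$ runs over the roots of $T$.
These hyperplanes form a locally finite family. A \emph{$\rho$-marked pair} is
a pair with a marking which identifies $\sigma^*$ with $\rho$.

\begin{pro}\label{period}
The periods of $\rho$-marked pairs are exactly the points of $B_\rho^\circ$.
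Two $\rho$-marked pairs with the same period are isomorphic as pairs.
\end{pro}

\begin{proof}
The period of a $\rho$-marked pair lies in $B_\rho$. A root of $T$ orthogonal to
it would be a root of $N_X$ orthogonal to an invariant ample class, against
(K2).

Conversely, let $[\omega]\in B_\rho^\circ$. Since
$(\omega,\omega)=\zeta^2(\omega,\omega)$ is zero, $[\omega]$ is the period of a
marked K3 surface $X$, and $X$ is projective because $N\subset N_X$. No root of
$N_X$ is orthogonal to all of $N$, so some $\kappa\in N\otimes\R$ lies in a
chamber. By (K2) we can change the marking, keeping the period, so that this
chamber is the ample cone. Then $\rho$ is a Hodge isometry fixing $\kappa$, so
it preserves the ample cone. By (K3) it is induced by an automorphism $\sigma$
with $\sigma^3=\id$.

The ample cones of two $\rho$-marked pairs with period $[\omega]$ are two
$\rho$-stable chambers for the lattice $L\cap\omega^\perp$. Let $w$ be the
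unique element of the group in (K2) which takes the first to the second. Then
$\rho w\rho^{-1}$ is an element of that group with the same property, so $w$
commutes with $\rho$. By (K3), $w$ is induced by an isomorphism of pairs.
\end{proof}

\begin{theorem}\label{class}
Two pairs have conjugate actions on $H^2(X,\Z)\cong L$ if and only if they have
the same type. For each type $(n,k)$ in Table~\ref{types} there is a pair of
that type such that $N_X$ is the fixed lattice of $\sigma^*$,
$N_X\cong N(n,k)$ and $T_X\cong T(n,k)$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{fix}, Corollary~\ref{list} and
Proposition~\ref{conj}. For the second, take $\rho$ of type $(n,k)$ and a point
of $B_\rho$ outside the countably many hyperplanes $x^\perp$, $0\ne x\in T$. By
Proposition~\ref{period} it is the period of a $\rho$-marked pair, which has
type $(n,k)$ by Theorem~\ref{fix}. Here $N\subset N_X$ and $N_X\cap T=0$. Since
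$N$ is primitive, $N_X=N$ and $T_X=T$.
\end{proof}

\section{The moduli space}

Let $\M_{n,k}$ be the moduli space of pairs of type $(n,k)$. Fix an admissible
$\rho$ of this type, and let $\Gamma_\rho$ be the group of isometries of $T$
which commute with $\rho$. It is an arithmetic group acting on $B_\rho$.

\begin{theorem}\label{ball}
The period map identifies $\M_{n,k}$ with $B_\rho^\circ/\Gamma_\rho$. In
particular $\M_{n,k}$ is irreducible of dimension $9-n$ and birational to
$B_\rho/\Gamma_\rho$.
\end{theorem}

\begin{proof}
Every pair of type $(n,k)$ has a $\rho$-marking by Theorem~\ref{class}. Two
such markings differ on $T$ by an element of $\Gamma_\rho$, and by
Proposition~\ref{conj} every element of $\Gamma_\rho$ comes from a change of
$\rho$-marking. So Proposition~\ref{period} gives a bijection between
isomorphism classes of pairs and points of $B_\rho^\circ/\Gamma_\rho$. As usual
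\cite[\S11]{DK}, the structure of variety on $\M_{n,k}$ is the one given by
this bijection. It is irreducible because $B_\rho^\circ$ is the complement of a
proper analytic subset in a ball.
\end{proof}

All the balls $B_\rho$ lie in the period domain of K3 surfaces, where $B_\rho$
is the closure of $B_\rho^\circ$. This allows us to compare different types.

\begin{defin}\label{defcl}
We say that $\M_{n',k'}$ \emph{lies in the closure} of $\M_{n,k}$ if
$B_{\rho'}\subset B_\rho$ for some admissible isometries $\rho'$ and $\rho$ of
types $(n',k')$ and $(n,k)$. The \emph{irreducible components} of the moduli
space of all pairs are the closures which are maximal for this relation.
\end{defin}

Remark~\ref{geom} below translates this into degenerations of surfaces.

\begin{pro}\label{closure}
Let $(n,k)$ and $(n',k')$ be types in Table~\ref{types}, with invariants
$(m,g)$ and $(m',g')$. Then $\M_{n',k'}$ lies in the closure of $\M_{n,k}$ if
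and only if $g'\le g$ and $k'\ge k$.
\end{pro}

\begin{proof}
Since $k=g+7-m$, the condition can be written as
\begin{equation}\label{ineq}
0\le g-g'\le m-m'.
\end{equation}

Suppose that $B_{\rho'}\subset B_\rho$. Taking linear spans and their complex
conjugates, we find that $T'\subset T$ and that $\rho'=\rho$ on $T'$. As $T'$
is primitive, $T'/\theta T'$ is a subspace of codimension $m-m'$ in
$T/\theta T$, and $b'$ is the restriction of $b$. Restricting an alternating
form to a hyperplane lowers its rank by $0$ or $2$. This proves \eqref{ineq}.

For the converse we first show how to delete a coordinate. Let $\rho$ have
invariants $(m,g)$ with $m\ge2$. Choose any code $W\subset V_m$ of dimension
$g$, and identify $T$ with $T_W$ by Proposition~\ref{code}. The sublattice
$R=\E e_m$ is a copy of $A_2$. Its orthogonal complement in $T$ is $T_{W'}$,
where
\[
W'=W\cap\{x_m=0\}\subset V_{m-1}.
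\]
On $R$ the isometry $\rho$ is a rotation of order $3$, so it agrees there with
a product $w\in O(L)$ of two reflections in roots of $R$. Then $w^{-1}\rho$ is
the identity on $N\oplus R$ and equals $\rho$ on $T_{W'}$. So it is admissible
with invariants $(m-1,\dim W')$, and its ball is contained in $B_\rho$. We use
two choices of $W$.
\begin{enumerate}[a)]
\item If $g>0$, some coordinate $x_i$ with $i\ge2$ is non-zero on $W$, because
the first basis vector is not isotropic. After permuting these coordinates we
may assume that $i=m$. The new invariants are $(m-1,g-1)$.
\item If $V_{m-1}$ contains a code of dimension $g$, we take it as $W$. The new
invariants are $(m-1,g)$.
\end{enumerate}
Now assume \eqref{ineq}. Applying a) $g-g'$ times leads to invariants $(j,g')$
with $j\ge m'$. By Proposition~\ref{code}, $V_{m'}$ contains a code of
dimension $g'$, and hence so does $V_i$ for every $i\ge m'$. So we can apply b)
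until we reach $(m',g')$.
\end{proof}

\begin{theorem}\label{three}
The closures of $\M_{0,1}$, $\M_{0,2}$ and $\M_{3,0}$ are the irreducible
components of the moduli space of pairs. Their dimensions are $9$, $9$ and $6$.
\end{theorem}

\begin{proof}
The types $(3,0)$, $(0,1)$, $(0,2)$ have $(k,g)=(0,0)$, $(1,4)$, $(2,5)$
respectively. In Table~\ref{types} we have $g=0$ if $k=0$, $g\le4$ if $k=1$,
and $g\le5$ if $k\ge2$. By Proposition~\ref{closure}, every $\M_{n,k}$ lies in
the closure of one of these three spaces. None of the three lies in the closure
of another, since both $k$ and $g$ increase strictly along the list. The
dimensions are given by Theorem~\ref{ball}.
\end{proof}

\begin{rem}\label{geom}
Although it is not needed above, we explain how Definition~\ref{defcl} matches
the degenerations to surfaces with rational double points used in \cite{AS}.
Let $(X,\sigma)$ be a $\rho'$-marked pair with $T_X=T'$. Suppose that it is the
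minimal resolution of such a limit of pairs of type $(n,k)$. A simultaneous
resolution puts its period in $B_\rho$ for some $\rho$ of type $(n,k)$. Then
$\rho$ and $\rho'$ agree on $\omega_X$, hence on $T_X$, and so
$B_{\rho'}\subset B_\rho$.

Conversely, each deletion $\rho'=w^{-1}\rho$ is such a degeneration. Change the
marking by (K2) so that a general positive class of $N$ is nef. Then $R$ is
spanned by two smooth rational curves, and contracting them gives a surface
$\bar X$ with one point of type $A_2$, on which $\sigma$ acts. The deformation
space of $\bar X$ is the quotient of a neighbourhood of $[\omega_X]$ in the
period domain by the Weyl group of $R$ \cite{BW}. As $\rho'$ acts on $B_\rho$
by $w^{-1}$, the image of $B_\rho$ in this quotient is fixed pointwise by
$\sigma$, so $\sigma$ extends to the fibres over it. On a very general such
fibre the extension is trivial on $N$ and multiplies the two-form by $\zeta$,
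so it induces $\rho$.
\end{rem}

\begin{rem}
In \cite[Proposition~5.4]{AS} the maximality of $\M_{3,0}$ is obtained by
splitting the Coxeter--Todd lattice off $T$, on the grounds that it is
unimodular over $\E$. For $g>0$ the form $h$ is not $\E$-valued on $T$, and a
unimodular sublattice need not split off, as $A_2\subset E_8$ shows. The rank
estimate in Proposition~\ref{closure} replaces this step.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Al} D. Allcock.
\emph{New complex- and quaternion-hyperbolic reflection groups}.
Duke Math. J. 103 (2000), 303--333.

\bibitem{AS} M. Artebani, A. Sarti.
\emph{Non-symplectic automorphisms of order 3 on K3 surfaces}.
Math. Ann. 342 (2008), 903--921. arXiv:0801.3101.

\bibitem{AST} M. Artebani, A. Sarti, S. Taki.
\emph{K3 surfaces with non-symplectic automorphisms of prime order}, with an
appendix by S. Kond\=o. Math. Z. 268 (2011), 507--533.

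\bibitem{AtS} M. F. Atiyah, I. M. Singer.
\emph{The index of elliptic operators: III}.
Ann. of Math. 87 (1968), 546--604.

\bibitem{BNS} S. Boissi\`ere, M. Nieper-Wi{\ss}kirchen, A. Sarti.
\emph{Smith theory and irreducible holomorphic symplectic manifolds}.
J. Topol. 6 (2013), 361--390.

\bibitem{BC} S. Brandhorst, A. Cattaneo.
\emph{Prime order isometries of unimodular lattices and automorphisms of IHS
manifolds}. Int. Math. Res. Not. (2023). arXiv:1912.07119.

\bibitem{BW} D. Burns, J. Wahl.
\emph{Local contributions to global deformations of surfaces}.
Invent. Math. 26 (1974), 67--88.

\bibitem{CS} J. H. Conway, N. J. A. Sloane.
Sphere Packings, Lattices and Groups. Third edition, Springer, 1999.

\bibitem{DK} I. V. Dolgachev, S. Kond\=o.
\emph{Moduli of K3 surfaces and complex ball quotients}.
In: Arithmetic and Geometry Around Hypergeometric Functions, Progr. Math. 260,
Birkh\"auser, 2007, 43--100.

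\bibitem{E} A. L. Edmonds.
\emph{Aspects of group actions on four-manifolds}.
Topology Appl. 31 (1989), 109--124.

\bibitem{H} D. Huybrechts.
Lectures on K3 Surfaces. Cambridge University Press, 2016.

\bibitem{MOT} S. Ma, H. Ohashi, S. Taki.
\emph{Rationality of the moduli spaces of Eisenstein K3 surfaces}.
Trans. Amer. Math. Soc. 367 (2015), 8643--8679.

\bibitem{MH} J. Milnor, D. Husemoller.
Symmetric Bilinear Forms. Springer, 1973.

\bibitem{N1} V. V. Nikulin.
\emph{Integral symmetric bilinear forms and some of their applications}.
Math. USSR Izv. 14 (1980), 103--167.

\bibitem{N2} V. V. Nikulin.
\emph{Factor groups of groups of automorphisms of hyperbolic forms with respect
to subgroups generated by 2-reflections}.
J. Soviet Math. 22 (1983), 1401--1475.

\bibitem{RS} A. N. Rudakov, I. R. Shafarevich.
\emph{Surfaces of type K3 over fields of finite characteristic}.
In: I. R. Shafarevich, Collected Mathematical Papers, Springer, 1989, 657--714.

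\bibitem{S} J.-P. Serre.
A Course in Arithmetic. Springer, 1973.

\bibitem{T} S. Taki.
\emph{Classification of non-symplectic automorphisms of order 3 on K3
surfaces}. Math. Nachr. 284 (2011), 124--135.

\end{thebibliography}

\end{document}
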